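\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\pa{\partial}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[The growth rate of the Steklov zeta function]{The exact growth rate of the Steklov zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_\Omega$ be the Steklov zeta function of a smooth planar domain or, more generally, of a compact oriented Riemannian surface with boundary. Let $\psi_\Omega(s)$ be the difference between $\zeta_\Omega(-s)$ and its value for discs with the same boundary lengths. For a simply connected domain other than a disc, Jollivet and Sharafutdinov proved that $\psi_\Omega(s)$ outgrows every exponential as $s\to+\infty$. We find the exact rate, for any genus and any number of boundary curves: $(\psi_\Omega(s)/\Gamma(s+1))^{1/s}$ converges to $1/(2\rho)$, where $\rho$ is the width of the largest strip to which the arc length parametrization of the boundary extends as a holomorphic map into $\Omega$. As a consequence, Steklov eigenvalues approach their asymptotic values faster than exponentially only for a disc.
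\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a compact connected oriented Riemannian surface whose boundary consists of $b\geq1$ smooth closed curves of lengths $L_1,\dots,L_b$. ``Smooth'' always means $C^\infty$. The main example is the closure of a bounded planar domain. The {\it Dirichlet-to-Neumann operator}
$$
\Lambda:C^\infty(\pa\Omega)\rightarrow C^\infty(\pa\Omega)
$$
sends a function to the outward normal derivative of its harmonic extension. Its eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$, listed with multiplicity, form the {\it Steklov spectrum} of $\Omega$. Let $\mu_0\leq\mu_1\leq\dots$ be the numbers $2\pi|m|/L_i$ $(m\in\Z,\ 1\leq i\leq b)$ in increasing order. This is the spectrum of a disjoint union of round discs of perimeters $L_i$. One has
\begin{equation}
\lambda_k=\mu_k+O(k^{-N})\quad\mbox{for every }N,
\label{1.1}
\end{equation}
see \cite{E} for simply connected domains, where the result goes back to Rozenblum and to Guillemin and Melrose, and \cite{GPPS} in general. Therefore the {\it zeta function} $\zeta_\Omega(s)=\sum_{k\geq1}\lambda_k^{-s}$ is meromorphic on $\C$, and
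\begin{equation}
\psi_\Omega(s)=\zeta_\Omega(-s)-2\zeta_R(-s)\sum_{i=1}^b\Big(\frac{2\pi}{L_i}\Big)^s=\sum_{k=0}^\infty(\lambda_k^s-\mu_k^s)
\label{1.2}
\end{equation}
is an entire function. Here $\zeta_R$ is the Riemann zeta function, and we set $0^s=0$ for all $s$.

For a simply connected domain of perimeter $2\pi$, Jollivet and Sharafutdinov \cite{JS1} proved that $\psi_\Omega(s)\geq0$ for $s\geq1$. They also proved that, unless $\Omega$ is a disc, for every $\alpha>0$ there is $C(\alpha)>0$ such that
\begin{equation}
\psi_\Omega(s)\geq C(\alpha)e^{\alpha s},\qquad \psi'_\Omega(s)\geq C(\alpha)e^{\alpha s}\qquad(s\geq1).
\label{1.3}
\end{equation}
They later extended the non-negativity to $|s|\geq1$ \cite{JS2} and to all real $s$ \cite{JS4}, and bounded each value $\psi_\Omega(2k)$ from below in terms of Fourier coefficients \cite{JS3}. Jollivet \cite{J} showed that $\psi_\Omega$ is convex on $[1,\infty)$. Jin and Wang \cite{JW} obtained comparison inequalities on the same half-line for multiply connected surfaces. As far as we know, the order of growth in (\ref{1.3}) has not been improved. We show that the true growth is at least factorial, and we compute its rate.

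The rate is expressed through one geometric quantity. Give $\Omega$ the complex structure defined by the metric and the orientation. Let $\gamma_i:\R\to\pa\Omega$ be the $L_i$-periodic arc length parametrization of the $i$th boundary curve that leaves $\Omega$ on the left. Put $\Pi_T=\{z\in\C\mid0\leq\im z<T\}$. The {\it analytic width} $\rho=\rho(\Omega)\in[0,\infty]$ is the supremum of those $T>0$ for which every $\gamma_i$ extends to a continuous map $\Pi_T\to\Omega$ that sends the open strip holomorphically into the interior of $\Omega$. We set $\rho=0$ if there is no such $T$. The extensions are not required to be injective. For example, $\rho=r\ln(1/r)$ for the annulus $\{r\leq|z|\leq1\}$.

We call $\Omega$ a {\it disc} if there is a biholomorphism of a round Euclidean disc onto $\Omega$ that preserves arc length on the boundary. A planar domain with this property is itself a round disc. The following two theorems are the main result of the paper.

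\begin{theorem} \label{Th1}
The function $\psi_\Omega(s)$ is non-negative for $s\geq1$, its derivative is non-negative for large $s$, and
\begin{equation}
\lim_{s\to+\infty}\Big(\frac{\psi_\Omega(s)}{\Gamma(s+1)}\Big)^{1/s}
=\lim_{s\to+\infty}\Big(\frac{\psi'_\Omega(s)}{\Gamma(s+1)}\Big)^{1/s}=\frac1{2\rho(\Omega)},
\label{1.4}
\end{equation}
where $1/0=\infty$ and $1/\infty=0$.
\end{theorem}

\begin{theorem} \label{Th2}
Either

(1) $\Omega$ is a disc, $\rho=\infty$, and $\psi_\Omega\equiv0$;

\noindent or

(2) $\rho<\infty$, and for every $T>\rho$ there is $C(T)>0$ such that
\begin{equation}
\psi_\Omega(s)\geq C(T)\,\frac{\Gamma(s+1)}{(2T)^s}\quad\mbox{\rm for}\quad s\geq1.
\label{1.5}
\end{equation}
If $\pa\Omega$ is one curve of length $2\pi$, the same estimate holds for $\psi'_\Omega$.

For a planar domain, $\rho>0$ if and only if the boundary is real analytic. Every value $\rho\in[0,\infty)$ is taken by a simply connected planar domain of perimeter $2\pi$.
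\end{theorem}

By (\ref{1.4}), estimate (\ref{1.5}) is false for $0<T<\rho$. Thus the threshold is sharp for each individual surface. Orientability cannot be omitted, as an example in Section 4 shows.

In the simply connected case the result can be put in the second form used in \cite{JS1}. Let $a$ be a smooth positive function on the unit circle. The operator $a^{1/2}(-d^2/d\theta^2)^{1/2}a^{1/2}$ has the Steklov spectrum of the unit disc with a conformal metric whose boundary length element is $d\theta/a$. Let $\theta(x)$ solve $\theta'=a(\theta)$. Then $\rho$ is the width of the largest strip $\Pi_T$ to which $e^{i\theta(x)}$ extends holomorphically with modulus at most $1$. In particular, the zeta-invariants $Z_k(a)=\zeta_\Omega(-2k)$ of \cite{MS} satisfy
$$
\lim_{k\to\infty}\Big(\frac{Z_k(a)}{(2k)!}\Big)^{1/(2k)}=\frac1{2\rho}.
$$

Polterovich, Sher and Toth \cite{PST} proved that the remainder in (\ref{1.1}) is exponentially small on a real analytic surface. Theorem \ref{Th1} gives a bound in the opposite direction.

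\begin{theorem} \label{Th3}
For every $\Omega$,
\begin{equation}
e^{-2\rho}\leq\limsup_{k\to\infty}|\lambda_k-\mu_k|^{1/\mu_k}\leq e^{-\rho}.
\label{1.6}
\end{equation}
If $\pa\Omega$ is one curve of length $2\pi$, then
\begin{equation}
\limsup_{n\to\infty}\big(|\lambda_{2n-1}+\lambda_{2n}-2n|+|\lambda_{2n-1}\lambda_{2n}-n^2|\big)^{1/n}=e^{-2\rho}.
\label{1.7}
\end{equation}
\end{theorem}

We start from the idea of \cite{JS1}: the trace defining $\psi_\Omega$, computed in the Fourier basis of the arc length, is a sum of non-negative terms. Estimates of these terms lead to (\ref{1.4}) with $\limsup$ in place of $\lim$. The main difficulty is the sharp lower bound for {\it all} large $s$. If $\psi_\Omega$ is small only along a sparse sequence, we learn only that some Fourier series have small tails beyond a sparse sequence of frequencies. For a single function this does not imply analyticity, as lacunary series show. It does when the same tails are small for all powers of the function.

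\begin{theorem} \label{Th4}
Let $F$ be a continuous $2\pi$-periodic function with $|F|\leq1$, and let $c_{k,m}=\frac1{2\pi}\int_0^{2\pi}F^k(x)e^{-imx}\,dx$. Let $T>0$. Assume that, for infinitely many positive integers $n$,
\begin{equation}
\sup_{k\geq0}\sum_{m<-n}|c_{k,m}|\leq e^{-Tn}.
\label{1.8}
\end{equation}
Then $F$ extends to a continuous function on $\Pi_T$ that is holomorphic in the open strip and satisfies $|F|\leq1$.
\end{theorem}

Section 2 derives Theorems \ref{Th1}--\ref{Th3} from Theorem \ref{Th4}, which is proved in Section~3.

\section{Proof of Theorems \ref{Th1}--\ref{Th3}}

We write $\psi=\psi_\Omega$. Let $x$ be the arc length on $\pa\Omega$ and $D=-i\,d/dx$. The product $(\cdot,\cdot)$ and norms of functions are those of $L^2(\pa\Omega)$. We use the known fact underlying (\ref{1.1}): the operator
$$
R=\Lambda-|D|
$$
is smoothing (see \cite{E,GPPS} and \cite[Section 2]{JW}). It is self-adjoint and commutes with complex conjugation. Let $\{\varphi_k\}$ be the orthonormal basis formed by the functions equal to $L_i^{-1/2}e^{2\pi imx/L_i}$ on one boundary curve and to zero on the others, ordered so that $D\varphi_k=\pm\mu_k\varphi_k$. Let $\{\chi_l\}$ be an orthonormal basis with $\Lambda\chi_l=\lambda_l\chi_l$.

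Attaching collars, we regard $\Omega$ as a subset of an open Riemann surface $\widetilde\Omega$. Holomorphic functions on $\widetilde\Omega$ separate points and provide a local coordinate at every point \cite[\S26]{F}. Let $\mathcal A$ be the algebra of functions that are continuous on $\Omega$ and holomorphic in its interior. Composing with functions holomorphic on $\widetilde\Omega$, we see that an extension of $\gamma_i$ to $\Pi_T$ is unique, $L_i$-periodic, and smooth up to the real axis.

For $v\in C^\infty(\pa\Omega)$ with harmonic extension $u$, the form $\omega_v=du+i*du$ is holomorphic. We put $\|\omega_v\|^2=i\int_\Omega\omega_v\wedge\overline{\omega_v}$.

\begin{lemma} \label{L2.1}
For $v\in C^\infty(\pa\Omega)$ and $f\in\mathcal A$,
\begin{equation}
\big((\Lambda+D)v,v\big)=-i\int_{\pa\Omega}\bar v\,\omega_v=\tfrac12\|\omega_v\|^2,\qquad
\int_{\pa\Omega}f\,(\Lambda+D)v\,dx=0.
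\label{2.1}
\end{equation}
Both operators $\Lambda\pm D$ are non-negative. In particular $(R\varphi_k,\varphi_k)\geq0$, with equality only if $R\varphi_k=0$.
\end{lemma}

\begin{proof}
The restriction of $\omega_v$ to $\pa\Omega$ is $i(\Lambda+D)v\,dx$. Since $d\bar u\wedge\omega_v=\frac12\overline{\omega_v}\wedge\omega_v$, the first formula is Stokes' theorem. The second is Cauchy's theorem for $f\omega_v$. Replacing $v$ by $\bar v$ gives $\Lambda-D\geq0$. Finally, $R\varphi_k=(\Lambda\mp D)\varphi_k$.
\end{proof}

Put $w_{kl}=|(\varphi_k,\chi_l)|^2$. All row and column sums of this matrix equal $1$. Since $(R\varphi_k,\chi_l)=(\lambda_l-\mu_k)(\varphi_k,\chi_l)$, we have
\begin{equation}
\begin{gathered}
\sum_l(\lambda_l-\mu_k)w_{kl}=(R\varphi_k,\varphi_k),\\
\sum_l(\lambda_l-\mu_k)^2w_{kl}=\|R\varphi_k\|^2,\qquad
\sum_k(\lambda_l-\mu_k)^2w_{kl}=\|R\chi_l\|^2.
\end{gathered}
\label{2.2}
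\end{equation}
The next lemma refines the argument of \cite[Section 2]{JS1}.

\begin{lemma} \label{L2.2}
Let $p_k(s)=\sum_l(\lambda_l^s-\mu_k^s)w_{kl}$. Then $\psi=\sum_kp_k$, the double series converging absolutely and locally uniformly on $\C$. For $s\geq1$, all $p_k(s)$ are non-negative. If $\mu_k>0$, then
\begin{align}
p_k(s)&\geq s\mu_k^{s-1}(R\varphi_k,\varphi_k)&&(s\geq1),\label{2.3}\\
p_k(s)&\geq\mu_k^{s-2}\|R\varphi_k\|^2&&(s\geq2),\label{2.4}\\
p_k'(s)&\geq(s^{-1}+\ln\mu_k)\,p_k(s)&&(s\geq1).\label{2.5}
\end{align}
\end{lemma}

\begin{proof}
For $s$ in a compact set, $|\lambda_l^s-\mu_k^s|\leq C(1+k+l)^C|\lambda_l-\mu_k|$. Moreover $|\lambda_l-\mu_k|w_{kl}\leq|(R\varphi_k,\chi_l)|$, which decays faster than any power of $k+l$ because $\Lambda^NR|D|^{N'}$ is bounded for all $N,N'$. So the double series defines an entire function. It coincides with (\ref{1.2}) for $\re s<-1$, hence everywhere.

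For $t\geq0$, the quantity $t^s-1-s(t-1)$ is non-negative if $s\geq1$. It is at least $(t-1)^2$ if $s\geq2$, because $t^s-t^2\geq(s-2)t^2\ln t\geq(s-2)(t-1)$. Take $t=\lambda_l/\mu_k$ and use (\ref{2.2}) and Lemma \ref{L2.1} to obtain (\ref{2.3}) and (\ref{2.4}). If $\mu_k=0$, then obviously $p_k(s)\geq0$. The function $g(s)=\mu_k^{-s}p_k(s)$ is convex on $(0,\infty)$ and $g(0+)\leq0$. Hence $g'(s)\geq g(s)/s$, which is (\ref{2.5}).
\end{proof}

\begin{lemma} \label{L2.3}
If $0<T<\rho$, there is a constant $C$ such that, for all $k$,
$$
(R\varphi_k,\varphi_k)+\|R\varphi_k\|^2\leq Ce^{-2T\mu_k},\qquad\|R\chi_k\|^2\leq Ce^{-2T\lambda_k}.
$$
\end{lemma}

\begin{proof}
Fix $T<T_1<\rho$. After conjugation we may assume $D\varphi_k=-\mu_k\varphi_k$, so that $R\varphi_k=(\Lambda+D)\varphi_k$. Let $\omega=\omega_{\varphi_k}$. By (\ref{2.1}), for the appropriate curve $\gamma$ of length $L$,
$$
(R\varphi_k,\varphi_k)=\tfrac12\|\omega\|^2=L^{-1/2}\Big|\int_0^{L}e^{i\mu_kz}\,\gamma^*\omega\Big|.
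$$
The integrand is periodic, so we can move the contour to $\im z=T_1$. The image of this line is a compact subset of the interior of $\Omega$, where a holomorphic form is bounded by a constant times its $L^2$-norm. Thus $\|\omega\|^2\leq Ce^{-T_1\mu_k}\|\omega\|$, and $(R\varphi_k,\varphi_k)\leq Ce^{-2T_1\mu_k}$.

The Cauchy--Schwarz inequality for the form $\Lambda+D$ now gives
$$
|(R\varphi_k,\varphi_l)|^2\leq C(1+\mu_l)e^{-2T_1\mu_k}.
$$
The left-hand side is symmetric in $k$ and $l$. So it is at most $C(1+\mu)e^{-2T_1\mu}$ with $\mu=\max(\mu_k,\mu_l)$. Hence $\sum_ke^{2T\mu_k}\|R\varphi_k\|^2<\infty$. This proves the first estimate, and also
\begin{equation}
\|Rv\|\leq C\|e^{-T|D|}v\|\quad\mbox{for all }v\in L^2(\pa\Omega).
\label{2.6}
\end{equation}
Put $v(t)=e^{t(\lambda_k-|D|)}\chi_k$. Then $v'(t)=e^{t\lambda_k}e^{-t|D|}R\chi_k$, and (\ref{2.6}) gives $\|v'(t)\|\leq C\|v(t)\|$ for $0\leq t\leq T$. By Gronwall's inequality $\|v(T)\|\leq e^{CT}$. Using (\ref{2.6}) again, we get $\|R\chi_k\|\leq Ce^{CT}e^{-T\lambda_k}$.
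\end{proof}

\begin{lemma} \label{L2.4}
Let $U$ be a strip $\Pi_T$ or the closed unit disc. Let $f\mapsto F_f$ be a unital homomorphism of $\mathcal A$ into the algebra of functions continuous on $U$ and holomorphic inside. Then $F_f=f\circ G$ for a continuous map $G:U\to\Omega$. If $G$ is not constant, it sends the interior of $U$ holomorphically into the interior of $\Omega$.

In particular, $\rho\geq T$ if all functions $f\circ\gamma_i$ $(f\in\mathcal A,\ 1\leq i\leq b)$ extend continuously to $\Pi_T$ and holomorphically inside.
\end{lemma}

\begin{proof}
By a theorem of Arens \cite{A}, every unital homomorphism $\mathcal A\to\C$ is the evaluation at a point of $\Omega$. This defines $G$. It is continuous because $\mathcal A$ separates the points of the compact space $\Omega$. Taking a local coordinate for $f$, we see that $G$ is holomorphic as a map into $\widetilde\Omega$. If it is not constant, it is open on the interior of $U$. For the last statement, the extension of $f\circ\gamma_i$ is unique and hence depends homomorphically on $f$.
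\end{proof}

We will use the inequality $t^\sigma e^{-t}\leq\int_t^\infty u^\sigma e^{-u}du\leq\Gamma(\sigma+1)$. For a non-negative sequence $\nu_k=\mu_k+O(1)$ and for $0<\alpha<\alpha_1$, it gives
\begin{equation}
\sum_k\nu_k^\sigma e^{-\alpha_1\nu_k}\leq C\,\Gamma(\sigma+1)\alpha^{-\sigma}\qquad(\sigma>0),
\label{2.7}
\end{equation}
with $C$ independent of $\sigma$.

\begin{proof}[Proof of Theorem \ref{Th1}]
The non-negativity of $\psi$ is contained in Lemma \ref{L2.2}.

{\it Upper bound.} There is nothing to prove if $\rho=0$. Let $0<T<\rho$. For complex $s$ with $\sigma=\re s\geq3$ and for $\lambda,\mu\geq0$, Taylor's formula gives
\begin{equation}
|\lambda^s-\mu^s-s\mu^{s-1}(\lambda-\mu)|\leq|s|^2(\lambda^{\sigma-2}+\mu^{\sigma-2})(\lambda-\mu)^2.
\label{2.8}
\end{equation}
By Lemma \ref{L2.2} and (\ref{2.2}),
$$
|\psi(s)|\leq|s|^2\sum_k\Big(\mu_k^{\sigma-1}(R\varphi_k,\varphi_k)+\mu_k^{\sigma-2}\|R\varphi_k\|^2+\lambda_k^{\sigma-2}\|R\chi_k\|^2\Big).
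$$
Apply Lemma \ref{L2.3} with a number between $T$ and $\rho$, and then (\ref{2.7}). We obtain $|\psi(s)|\leq C|s|^2\Gamma(\sigma+1)(2T)^{-\sigma}$. Cauchy's formula on circles of radius $1$ gives the same bound for $\psi'(s)$, $s\geq4$, with one more factor $s$. Hence, for $\psi$ and for $|\psi'|$, the upper limits in (\ref{1.4}) are at most $1/(2\rho)$.

{\it Lower bound for $\psi$.} Suppose that the lower limit of $(\psi(s)/\Gamma(s+1))^{1/s}$ is less than $1/(2T)$, where $0<T<\infty$. We must show that $\rho\geq T$. By Stirling's formula, there are $T_1>T$ and arbitrarily large $s$ with
\begin{equation}
\psi(s)\leq\Big(\frac{s}{2eT_1}\Big)^s.
\label{2.9}
\end{equation}
Fix a boundary curve $\gamma_i$. Multiplying all lengths by $c$ multiplies $\psi(s)$ by $c^{-s}$ and the widths of strips by $c$, so we may assume $L_i=2\pi$. Let $f\in\mathcal A$, $|f|\leq1$. Put $F=f\circ\gamma_i$ and define $c_{k,m}$ as in Theorem \ref{Th4}. For $m>0$, let $\varphi$ be the basis function equal to $(2\pi)^{-1/2}e^{imx}$ on this curve. Then $(\Lambda+D)\varphi=R\varphi+2m\varphi$. The second formula of (\ref{2.1}), applied to $f^k$, gives
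\begin{equation}
m\,|c_{k,-m}|\leq C\|R\varphi\|,
\label{2.10}
\end{equation}
where $C$ depends only on the length of $\pa\Omega$. By (\ref{2.4}), $|c_{k,-m}|\leq C\psi(s)^{1/2}m^{-s/2}$. Let $s\geq4$ satisfy (\ref{2.9}) and put $n=\lceil s/(2T_1)\rceil$. Then
$$
\sum_{m>n}|c_{k,-m}|\leq C\psi(s)^{1/2}n^{1-s/2}\leq Cne^{-s/2}\leq Cne^{-T_1(n-1)}.
$$
Thus (\ref{1.8}) holds for infinitely many $n$. By Theorem \ref{Th4}, $F$ extends to $\Pi_T$. Lemma \ref{L2.4} gives $\rho\geq T$.

{\it Lower bound for $\psi'$.} If $\mu_k\geq e$, then $p'_k\geq p_k$ by (\ref{2.5}). For the finitely many other $k$,
$$
p_k'(s)-p_k(s)\geq\sum_{l\geq1}\lambda_l^s(\ln\lambda_l-1)w_{kl}\geq-Ce^s.
$$
Hence $\psi'(s)\geq\psi(s)-Ce^s$. If $\rho<\infty$, then $\psi$ outgrows every exponential by the previous step, and the statements on $\psi'$ follow.

It remains to treat $\rho=\infty$. We show that $\Omega$ is then a disc, so that $\Lambda=|D|$ and $\psi\equiv0$. Write $\gamma_1(z)=G(e^{2\pi iz/L_1})$, with $G$ defined for $0<|w|\leq1$. Each function $f\circ G$ $(f\in\mathcal A)$ is bounded and extends across $w=0$. By Lemma \ref{L2.4}, so does $G$. The map $G$ sends the circle to $\pa\Omega$, so it is a proper holomorphic map of the open disc onto the interior of $\Omega$. In particular $b=1$. The degree of $G$ equals the degree of the boundary map, which is $1$. Thus $G$ is a biholomorphism, and it multiplies boundary arc length by a constant.
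\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
We have just seen that $\rho=\infty$ implies (1). In the planar case, $G'$ has no zeros and $|G'|$ is constant on the circle, so $G$ is affine and $\Omega$ is round.

Let $\rho<\infty$. Suppose that $\psi(s)=0$ for some $s\geq1$. By (\ref{2.3}) and Lemma \ref{L2.1}, $R\varphi_k=0$ whenever $\mu_k>0$. By (\ref{2.10}), the functions $f\circ\gamma_i$ have no negative frequencies, and Lemma \ref{L2.4} gives $\rho=\infty$, a contradiction. So $\psi>0$ on $[1,\infty)$, and (\ref{1.5}) follows from (\ref{1.4}) by continuity. If $\pa\Omega$ is one curve of length $2\pi$, then $p_0=0$ and $\mu_k\geq1$ for $k\geq1$. Hence $\psi'(s)\geq\psi(s)/s>0$ by (\ref{2.5}), and the same argument applies to $\psi'$.

Let $\Omega$ be planar. If $\pa\Omega$ is real analytic, each $\gamma_i$ extends to a locally conformal map near the real axis, and the image of a thin upper strip lies to the left of the curve. So $\rho>0$. Conversely, let $\rho>0$. Since $|\gamma_i'|=1$ on $\R$, the formula $1/\overline{\gamma_i'(\bar z)}$ continues $\gamma_i'$ across the real axis, and $\gamma_i$ is real analytic.

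In particular, $\rho=0$ for every smooth non-analytic domain. To obtain the other values, take an integer $m\geq2$ and $0<c<1/2$. Define $\Phi$ on the closed unit disc by
$$
\Phi(0)=0,\qquad\Phi'(z)=\frac{1-c^2}{(1-cz^m)^2}.
$$
Since $\re\Phi'>0$, the map $\Phi$ is injective. Let $\Omega$ be its image. On the circle, $m|\Phi'|$ is the derivative of the argument of $(z^m-c)/(1-cz^m)$. So the perimeter is $2\pi$, and $\gamma_1(x)=\Phi(h(e^{ix}))$, where
$$
h(w)=w\Big(\frac{1+cw^{-m}}{1+cw^m}\Big)^{1/m},\qquad h(w)^m=\frac{w^m+c}{1+cw^m}.
$$
The function $h$ maps the annulus $c^{1/m}<|w|<1$ holomorphically into the unit disc. It does not extend to an annulus with a smaller inner radius, because $h^m$ would have a simple zero there. Hence $\rho=m^{-1}\ln(1/c)$, and every positive number has this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Put $\delta_k=\lambda_k-\mu_k$. The upper bounds follow from (\ref{1.1}) if $\rho=0$. Let $0<T<\rho$. By Lemma \ref{L2.3}, used with a slightly larger $T$, the operator $R$ has norm $O(e^{-T\mu_k})$ on the closed span of $\{\varphi_l\}_{l\geq k}$ and on that of $\{\chi_l\}_{l\geq k}$. Apply the max-min principle to $\Lambda$ with the first subspace and to $|D|$ with the second. This gives $\delta_k=O(e^{-T\mu_k})$.

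Conversely, let $\delta_k=O(e^{-\alpha\mu_k})$ with $\alpha>0$. Then (\ref{1.2}) gives $\psi(s)\leq Cs\sum_k(\mu_k+C)^{s-1}e^{-\alpha\mu_k}$. By (\ref{2.7}) and (\ref{1.4}), $\alpha\leq2\rho$. This proves (\ref{1.6}).

Now let $\pa\Omega$ be one curve of length $2\pi$. Let $J=\{2n-1,2n\}$ with $n$ large. By (\ref{2.2}),
$$
\sum_{l\in J}\delta_l-\sum_{k\in J}(R\varphi_k,\varphi_k)=\sum_{l\in J,\,k\notin J}\delta_lw_{kl}-\sum_{k\in J,\,l\notin J}(\lambda_l-\mu_k)w_{kl}.
$$
In both sums on the right, $|\lambda_l-\mu_k|\geq1/2$. So they are bounded by $C\sum_{k\in J}(\|R\chi_k\|^2+\|R\varphi_k\|^2)$. Thus $\delta_{2n-1}+\delta_{2n}$ and $\delta_{2n-1}\delta_{2n}$ are both $O(e^{-2Tn})$, and the left-hand side of (\ref{1.7}) is at most $e^{-2\rho}$. If the expression in parentheses in (\ref{1.7}) is $O(e^{-\alpha n})$ with $\alpha>0$, then $|\delta_{2n-1}+\delta_{2n}|+\delta_{2n-1}^2+\delta_{2n}^2=O(ne^{-\alpha n})$. By (\ref{1.2}) and (\ref{2.8}), $\psi(s)\leq Cs^2\sum_n(n+C)^se^{-\alpha n}$ for $s\geq3$, and again $\alpha\leq2\rho$.
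\end{proof}

\section{Proof of Theorem \ref{Th4}}

The extension to the strip of width $T/2$ is elementary. To go further, we continue $F$ across each boundary point of the strip already reached, using the following local statement. Throughout the section $y=\im\xi$ and $B_\eta=\{\xi\in\C\mid|\xi|<\eta\}$, and all discs are centered at $0$.

\begin{lemma} \label{L3.1}
Let $\kappa>1$ and let $\mathcal N$ be an infinite set of positive integers. Let $F$ be holomorphic in the upper half of a disc $B$, with $|F|\leq1$. Let $S_{n,k}$ $(n\in\mathcal N,\ k\geq0)$ be holomorphic in $B$, with $S_{n,0}=1$ and
\begin{equation}
|S_{n,k}-F^k|\leq Cne^{-\kappa ny}\quad(y>0),\qquad|S_{n,k}|\leq Cne^{n|y|}\quad(y\leq0),
\label{3.1}
\end{equation}
where $C$ is independent of $n$ and $k$. Then $F$ extends holomorphically to a neighborhood of $0$, and $|F|\leq1$ there.
\end{lemma}

Here is the plan of the proof. A holomorphic function that decays above the real axis faster than it grows below is exponentially small near $0$. This applies to large Hankel determinants of the sequence $k\mapsto S_{n,k}$. So, as in Kronecker's rationality criterion, the sequence satisfies a linear recurrence up to exponentially small errors. We show that the recurrence has only one characteristic root, and that this root is holomorphic and bounded. Its limit as $n\to\infty$ is the extension of $F$. To keep track of the errors, we pass to a quotient ring.

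We need a standard minimum modulus estimate of Cartan type.

\begin{lemma} \label{L3.2}
There is an absolute constant $H$ with the following property. Let $f$ be holomorphic in $B_{4\eta}$, with $|f|\leq e^M$ there and $\max_{|\xi|\leq\eta}|f|\geq e^{-M}$. Then $|f|\geq e^{-HM}$ on some circle $|\xi|=r$ with $\eta\leq r\leq2\eta$.
\end{lemma}

\begin{proof}
Let $\eta=1$. Write $M-\ln|f|=h+\sum_iG(\cdot,\xi_i)$, where $h\geq0$ is harmonic, $G$ is the Green function of $B_4$, and $\xi_i$ are the zeros of $f$. This function is at most $2M$ at a point of $\overline{B_1}$. By Harnack's inequality, $h$ and the terms with $|\xi_i|\geq3$ contribute at most $CM$ on $\overline{B_2}$. There are at most $CM$ other terms, since $G$ is bounded below on $\overline{B_1}\times B_3$. On the circle $|\xi|=r$, each of them is at most $\ln\big(8/|r-|\xi_i||\big)$, and the integral of this bound over $1\leq r\leq2$ is at most $C$. Averaging over $r$ finishes the proof.
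\end{proof}

Fix a free ultrafilter on $\mathcal N$. ``Almost all $n$'' means all $n$ in some set of the ultrafilter. Such sets are infinite and are closed under finite intersections. For any statement, either it or its negation holds for almost all $n$. Until the end of the proof of Lemma \ref{L3.1}, estimates are understood to hold for almost all $n$.

Call a sequence $(a_n)$ of holomorphic functions near $0$ {\it moderate} if for every $\varepsilon>0$ there is a disc, independent of $n$, on which $a_n$ is holomorphic and $|a_n|\leq e^{\varepsilon n}$. Call it {\it negligible} if $|a_n|\leq e^{-cn}$ on some such disc for some $c>0$. Negligible sequences form an ideal in the ring of moderate ones. Let $A$ be the quotient ring. It contains $\C$, and $\pa=d/d\xi$ is a derivation of $A$.

For $\alpha,\beta\geq0$, let $A(\alpha,\beta)$ consist of the classes of sequences such that, on some disc and for some $N$,
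$$
|a_n|\leq n^Ne^{-\alpha ny}\quad(y\geq0),\qquad|a_n|\leq n^Ne^{\beta n|y|}\quad(y\leq0).
$$
Since the disc may be shrunk, this condition does not depend on the representative. The sets $A(\alpha,\beta)$ are complex vector spaces, decreasing in $\alpha$ and increasing in $\beta$, and
\begin{equation}
\begin{gathered}
A(\alpha,\beta)A(\alpha',\beta')\subset A(\alpha+\alpha',\beta+\beta'),\\
A(\alpha,\beta')\cap A(0,\beta)\subset A(\alpha,\beta),\qquad\pa A(\alpha,\beta)\subset A(\alpha,\beta).
\end{gathered}
\label{3.2}
\end{equation}
The last inclusion is Cauchy's estimate on circles of radius $1/n$.

\begin{lemma} \label{L3.3}
{\rm(i)} $A$ is an integral domain.

{\rm(ii)} $A(\alpha,\beta)=0$ if $\alpha>\beta$.

{\rm(iii)} Let $0\neq q\in A(0,\nu)$ with $\nu>0$, and let $a\in A(\alpha,\beta)$ with $\alpha>5(H+1)\nu$. If $\pa(a/q)=0$, then $a=0$.

{\rm(iv)} If $u$ lies in the field of fractions of $A$ and $u^2,u^3\in A$, then $u\in A$.
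\end{lemma}

\begin{proof}
(i) Let $a\neq0$ and $|a_nb_n|\leq e^{-cn}$ on some disc. Choose $0<\varepsilon<c/H$, and then a small $\eta$ with $|a_n|\leq e^{\varepsilon n}$ on $B_{4\eta}$. Since $a\neq0$, we have $\max_{|\xi|\leq\eta}|a_n|\geq e^{-\varepsilon n}$. By Lemma \ref{L3.2}, $|b_n|\leq e^{-(c-H\varepsilon)n}$ on a circle surrounding $B_\eta$, hence on $B_\eta$. So $b=0$.

(ii) Consider the function on a small circle $|\xi|=\eta$ equal to $-\alpha y$ for $y\geq0$ and to $\beta|y|$ for $y\leq0$. Its mean is $\eta(\beta-\alpha)/\pi<0$. So its Poisson integral is at most $-c<0$ on a smaller disc, and there $|a_n|\leq n^Ne^{-cn}$ by subharmonicity of $\ln|a_n|$.

(iii) We have $|q_na_n'-a_nq_n'|\leq e^{-cn}$ on some disc. For small $\eta$, Lemma \ref{L3.2} applies to $q_n$ with $M=5\nu\eta n$. On the resulting circle $|\xi|=r$, we have $|(a_n/q_n)'|\leq e^{-cn+2HM}$. At its point $ir$, we have $|a_n/q_n|\leq n^Ne^{-\alpha\eta n+HM}$. Integrating along the circle and multiplying by $q_n$, we get
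$$
|a_n|\leq n^Ne^{-\alpha\eta n+(H+1)M}+4\pi\eta\,e^{-cn+(2H+1)M}
$$
on the circle, hence on $B_\eta$. Both terms are exponentially small if $\eta$ is small.

(iv) Let $u\neq0$, and let $(a_n)$, $(b_n)$ represent $u^2$, $u^3$. On some disc, $|b_n^2-a_n^3|\leq\delta^3$ with $\delta=e^{-cn}$, $c>0$. Hence $|b_n|\leq|a_n|^{3/2}+\delta^{3/2}$. Let $\vartheta:\C\to[0,1]$ be smooth, equal to $0$ on $\overline{B_1}$ and to $1$ outside $B_2$. The smooth function $f_n=\vartheta(a_n/\delta)\,b_n/a_n$ satisfies $|f_n|\leq2|a_n|^{1/2}$. Its derivative $\bar\pa f_n$ vanishes unless $\delta\leq|a_n|\leq2\delta$, and on that set $|\bar\pa f_n|^2\leq C|a_n'|^2/\delta$. Therefore, everywhere,
$$
|\bar\pa f_n|^2\leq C\delta\,\frac{4\delta^2|a_n'|^2}{(\delta^2+|a_n|^2)^2}=C\delta\,\Delta\ln\big(1+|a_n|^2/\delta^2\big).
$$
The logarithm lies between $0$ and $Cn$ near the origin. Integrating by parts against a fixed cutoff function, we obtain $\|\bar\pa f_n\|^2_{L^2(B_\eta)}\leq Cn\delta$ for some $\eta$. Convolution with $1/(\pi\xi)$ gives $v_n$ with $\bar\pa v_n=\bar\pa f_n$ in $B_\eta$ and $\|v_n\|^2_{L^2(B_\eta)}\leq Cn\delta$. The functions $g_n=f_n-v_n$ are holomorphic, and they form a moderate sequence by the mean value property. The holomorphic functions
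$$
g_na_n-b_n=\big(\vartheta(a_n/\delta)-1\big)b_n-v_na_n
$$
are exponentially small in $L^2$ on a disc where $|a_n|\leq e^{cn/4}$. So they form a negligible sequence. Thus $gu^2=u^3$ for the class $g$ of $(g_n)$, and $u=g\in A$.
\end{proof}

Let $K$ be the field of fractions of the ring $\bigcup_\beta A(0,\beta)$. Let $K(\alpha,\beta)$ be the set of those $u\in K$ for which there are $q\neq0$ and $\nu>0$ such that
\begin{equation}
qu^m\in A(m\alpha,m\beta+\nu)\quad\mbox{for all integers }m\geq0.
\label{3.3}
\end{equation}
In particular $q\in A(0,\nu)$. Clearly $A(\alpha,\beta)\subset K(\alpha,\beta)$.

\begin{lemma} \label{L3.4}
The sets $K(\alpha,\beta)$ are complex vector spaces and satisfy the three inclusions {\rm(\ref{3.2})}. If $\alpha>\beta$, then $K(\alpha,\beta)=0$. If $u\in K(\alpha,\beta)$ with $\alpha>0$, $0\neq v\in K(0,0)$, and $\pa(u/v)=0$, then $u=0$.
\end{lemma}

\begin{proof}
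Given two relations (\ref{3.3}) with data $(q,\nu)$ and $(q',\nu')$, use $(qq',\nu+\nu')$. This gives the statements on products and intersections, and also on sums by the binomial formula.

For the derivative we use an argument of Seidenberg \cite{Se}. The Taylor map $\mathcal T(u)=\sum_l\pa^lu\;t^l/l!$ is a ring homomorphism $K\to K[[t]]$. If (\ref{3.3}) holds, all coefficients of the series
$$
q\,\mathcal T(q)\big(\mathcal T(u)-u\big)^m=\sum_{i=0}^m(-1)^{m-i}\binom mi\mathcal T(qu^i)\,qu^{m-i}
$$
lie in $A(m\alpha,m\beta+2\nu)$. The coefficient of $t^m$ is $q^2(\pa u)^m$. So $\pa u\in K(\alpha,\beta)$.

If $\alpha>\beta$, then $qu^m=0$ for large $m$ by Lemma \ref{L3.3}(ii), so $u=0$. For the last statement, choose $q,\nu$ that serve both $u$ and $v$. Apply Lemma \ref{L3.3}(iii) to the numerator $qu^m\in A(m\alpha,m\beta+\nu)$ and the denominator $qv^m\in A(0,\nu)$, with $m$ large.
\end{proof}

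Let $\F\subset K$ be the field of fractions of the ring $K(0,0)$. Denote by $\mathcal O$, $V$ and $I$ the sets of fractions $u/v$, where $0\neq v\in K(0,0)$ and $u$ belongs, respectively, to
$$
\bigcup_\beta K(0,\beta),\qquad K(0,1),\qquad\bigcup_\beta K(\kappa,\beta).
$$
Then $\mathcal O$ is an $\F$-algebra, $V$ is an $\F$-subspace of it, and $I$ is an ideal of it. The derivation $\pa$ preserves $\F,\mathcal O,V$ and $I$. Since $\kappa>1$, Lemma \ref{L3.4} gives
\begin{equation}
V\cap I=0,\qquad I\cap\ker\pa=0.
\label{3.4}
\end{equation}

Let $S_k\in A(0,1)$ be the class of $(S_{n,k})_n$. Define a $K$-linear functional on polynomials by
$$
\ell:K[X]\to K,\qquad\ell(X^k)=S_k.
$$
We have $\ell(1)=1$, and $S_k-S_1^k\in A(\kappa,k)$ by (\ref{3.1}). Hence
\begin{equation}
\ell(g)\in V\quad\mbox{and}\quad\ell(g)\equiv g(S_1)\pmod I\qquad\mbox{for }g\in\F[X].
\label{3.5}
\end{equation}

\begin{lemma} \label{L3.5}
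There are $j\geq1$ and $x_1\in K(0,0)$ such that $\ell\big((X-x_1)^jg\big)=0$ for all $g\in K[X]$.
\end{lemma}

\begin{proof}
{\it Step 1: a recurrence.} For $y>0$, the matrix $(S_{n,a+b})_{a,b\geq0}$ differs from the rank one matrix $(F^aF^b)$ by $O(ne^{-\kappa ny})$ in each entry. Therefore every $r\times r$ minor of $(S_{a+b})$ lies in $A((r-1)\kappa,r)$. This space is zero for large $r$, so the matrix has finite rank over $K$. Thus the ideal
$$
\{p\in K[X]\mid\ell(pg)=0\mbox{ for all }g\in K[X]\}
$$
is not zero. Let $P$ be its monic generator and $j=\deg P$. Since $\ell(1)=1$, we have $j\geq1$.

{\it Step 2: $P\in\F[X]$.} For $g\in K[X]$, put $\mathcal H(g)=\big(\ell(gX^{a+b})\big)_{0\leq a,b<j}$. Let $M_g$ be the matrix of multiplication by $g$ on $K[X]/(P)$ in the basis $1,\dots,X^{j-1}$. Then
\begin{equation}
\mathcal H(g)=\mathcal H(1)M_g.
\label{3.6}
\end{equation}
By the definition of $P$, the bilinear form $\ell(g_1g_2)$ on $K[X]/(P)$ is non-degenerate. So $Q=\det\mathcal H(1)\neq0$. For $t\in\C$ we have $\det M_{t-X}=P(t)$, and hence
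$$
Q\,P(t)^m=\det\mathcal H\big((t-X)^m\big)\in A(0,j)\quad\mbox{for all }m\geq0.
$$
Thus $P(t)\in K(0,0)$ for all $t\in\C$. By interpolation, the coefficients of $P$ lie in $K(0,0)$.

{\it Step 3: one root lies in $K$.} Let $x_1,\dots,x_r$ be the distinct roots of $P$ in an algebraic closure $\overline K$, and let $\E=\F(x_1,\dots,x_r)$. The derivation $\pa$ extends uniquely to $\E$, and then acts on $\mathcal O\otimes\E$; tensor products are taken over $\F$. Extend $\ell|_{\F[X]}$ to an $\E$-linear map $\E[X]\to V\otimes\E$. The congruence (\ref{3.5}) remains true modulo $I\otimes\E$.

Let $e_i\in\E[X]$ be the polynomial of degree less than $r(j+1)$ such that
$$
e_i\equiv\delta_{il}\pmod{(X-x_l)^{j+1}}\qquad(1\leq l\leq r),
$$
where $\delta_{il}$ is the Kronecker symbol. Then $\sum_ie_i=1$. The polynomial $P$ divides $e_i^2-e_i$, the derivative $de_i/dX$, and the polynomial obtained by applying $\pa$ to the coefficients of $e_i$. Also $P(S_1)\in I$, by (\ref{3.5}) and $\ell(P)=0$. Hence the elements $c_i=\ell(e_i)\equiv e_i(S_1)$ satisfy
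$$
c_i^2-c_i\in I\otimes\E,\qquad\pa c_i\in(I\otimes\E)\cap(V\otimes\E)=0.
$$
The Galois group of $\E/\F$ permutes the $c_i$. So the elementary symmetric functions of the $r$ elements $c_i^2-c_i$ lie in $I$. They are annihilated by $\pa$, and therefore vanish by (\ref{3.4}).

Let $\tilde c_i\in\overline K$ be the image of $c_i$ under the multiplication map $\mathcal O\otimes\E\to\overline K$. It is the value at $e_i$ of the $\overline K$-linear extension of $\ell$. We have shown that $\tilde c_i^2=\tilde c_i$ for all $i$. Since $\sum_i\tilde c_i=1$, exactly one of these elements equals $1$, say $\tilde c_1$, and the others are zero. Every automorphism of $\overline K$ over $K$ permutes the pairs $(x_i,\tilde c_i)$, so it fixes $x_1$. Thus $x_1\in K$.

{\it Step 4: there are no other roots.} We have $x_1^m=\sum_{a<j}r_{m,a}x_1^a$, where the $r_{m,a}$ are entries of $M_{X^m}$. By (\ref{3.6}) and Cramer's rule, $Qr_{m,a}\in A(0,j)$. Write $x_1=u/v$ with $u,v\in A(0,\beta)$. Then $Qv^jx_1^m\in A(0,j+j\beta)$ for all $m$. So $x_1\in K(0,0)\subset\F$.

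Consequently $e_1$ is invariant under the Galois group of $\E/\F$. Thus $p=1-e_1$ lies in $\F[X]$, and $\ell(p)=1-\tilde c_1=0$. By (\ref{3.5}), $\ell(pX^k)\in V$ and $\ell(pX^k)\equiv\ell(p)S_1^k=0$ modulo $I$. Hence $\ell(pX^k)=0$ for all $k$, that is, $P$ divides $p$. But $p(x_l)=1$ for $l\neq1$. Therefore $r=1$ and $P=(X-x_1)^j$.
\end{proof}

Property (iv) of Lemma \ref{L3.3} says that $A$ is seminormal. The use of the conductor in the next proof is standard for such rings \cite{Tr,Sw}, and the statement is close to the elementwise criterion for subintegrality studied in \cite{RRS}.

\begin{lemma} \label{L3.6}
The element $x_1$ belongs to $A$.
\end{lemma}

\begin{proof}
We work in the field of fractions of $A$ and extend $\ell$ linearly over it. Let $A'=A[x_1]$ and $\mathfrak c=\{u\in A'\mid uA'\subset A\}$. This is an ideal of $A'$ contained in $A$. If $u\in A'$ and $u^2\in\mathfrak c$, then $(uv)^2,(uv)^3\in A$ for every $v\in A'$. By Lemma \ref{L3.3}(iv), $uv\in A$, so $u\in\mathfrak c$. Thus $\mathfrak c$ is a radical ideal.

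Put $m_i=\ell((X-x_1)^i)\in A'$. We prove that $m_i\in\mathfrak c$ by descending induction. For $i\geq j$ we have $m_i=0$. Assume $m_l\in\mathfrak c$ for all $l>i$. For $g\in A[X]$, a unipotent change of basis gives
$$
\det\big(\ell(g\,(X-x_1)^{a+b})\big)_{0\leq a,b\leq i}=\det\big(\ell(gX^{a+b})\big)_{0\leq a,b\leq i}\in A.
$$
Modulo $\mathfrak c$, the entries of the first matrix vanish for $a+b>i$ and equal $g(x_1)m_i$ for $a+b=i$. Hence $m_i^{i+1}v^{i+1}\in A$ for every $v=g(x_1)\in A'$. Replace $v$ by $1+tv$ with $t\in\C$, and extract the coefficient of $t$ by interpolation. We get $m_i^{i+1}v\in A$. So $m_i^{i+1}\in\mathfrak c$, and $m_i\in\mathfrak c$.

For $i=0$ this gives $1\in\mathfrak c$, that is, $A'=A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3.1}]
Let $(g_n)$ represent $x_1$, and put
$$
E_{n,k}=\sum_{i=0}^j\binom ji(-g_n)^{j-i}S_{n,k+i}.
$$
We first bound these functions uniformly in $k$. Let $(k_n)$ be any sequence of non-negative integers, and let $\widetilde S_i$ be the class of $(S_{n,k_n+i})_n$. Since (\ref{3.1}) is uniform in $k$, we have $\widetilde S_i\in A(0,1)$ and $\widetilde S_i-\widetilde S_0S_i\in A(\kappa,2)$. So the class of $(E_{n,k_n})$ lies in $V$ and is congruent to $\widetilde S_0\,\ell((X-x_1)^j)=0$ modulo $I$. By (\ref{3.4}), the sequence $(E_{n,k_n})$ is negligible.

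Fix a disc $B_{\eta_0}\subset B$ on which almost all $g_n$ are holomorphic. Let $r_n\in[0,\eta_0]$ be the largest radius such that $\sup_k|E_{n,k}|\leq1/n$ on $B_{r_n}$. If $r_n$ tended to $0$ along the ultrafilter, we could choose integers $k_n$ and points $\xi_n$ with $|\xi_n|\leq r_n+1/n$ and $|E_{n,k_n}(\xi_n)|>1/n$. This contradicts negligibility. Hence there is $\eta>0$ such that, for almost all $n$,
\begin{equation}
|E_{n,k}|\leq1/n\quad\mbox{on }B_\eta\mbox{ for all }k.
\label{3.7}
\end{equation}

Suppose $|g_n(\xi)|>1$ at a point $\xi\in B_\eta$. Expand $(X-g_n(\xi))^{-j}=\sum_kd_kX^k$; then $\sum_k|d_k|=(|g_n(\xi)|-1)^{-j}$. Since $S_{n,k}(\xi)$ is bounded in $k$, we may rearrange the series to get $\sum_kd_kE_{n,k}(\xi)=S_{n,0}=1$. By (\ref{3.7}), $(|g_n(\xi)|-1)^j\leq1/n$. Thus
$$
|g_n|\leq1+n^{-1/j}\quad\mbox{on }B_\eta.
$$
In the upper half of $B_\eta$, (\ref{3.1}) and (\ref{3.7}) with $k=0$ give $|F-g_n|^j\leq1/n+3^jCne^{-\kappa ny}$. By Montel's theorem, a subsequence of $(g_n)$ converges on $B_\eta$ to the required extension of $F$.
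\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
Let $\mathcal N$ be the set of $n$ satisfying (\ref{1.8}). For $n\in\mathcal N$ and $t=\im z>0$, put
$$
S_{n,k}(z)=\sum_{m\geq-n}c_{k,m}e^{imz}.
$$
Then $S_{n,0}=1$. On the real axis, this is the Fourier series of a continuous function that differs from $F^k$ by at most $e^{-Tn}$. So $e^{inz}S_{n,k}$ is a holomorphic function of $e^{iz}$ in the unit disc, continuous up to the boundary. On the real axis, $|S_{n,k}|\leq2$ and $|S_{n,k}^2-S_{n,2k}|\leq4e^{-Tn}$. By the maximum principle,
$$
|S_{n,k}(z)|\leq2e^{nt},\qquad|S_{n,k}^2(z)-S_{n,2k}(z)|\leq4e^{-n(T-2t)}.
$$
The finite number $M=\sup_k|S_{n,k}(z)|$ therefore satisfies $M^2\leq M+4e^{-n(T-2t)}$. Hence $M\leq1+4e^{-n(T-2t)}$. Letting $n\to\infty$, we get $|c_{1,m}|\leq e^{mt}$ for all $m$ and all $0<t<T/2$. So the Fourier series of $F$ defines an extension to $\Pi_{T/2}$. It is the limit of $S_{n,1}$, and thus $|F|\leq1$ there.

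Let $\tau\geq T/2$ be the supremum of the widths of the strips to which $F$ extends with $|F|\leq1$. Suppose that $\tau<T$, and put $\kappa=T/\tau>1$. All $|c_{k,m}|$ are at most $1$, and shifting the contour gives $|c_{k,-m}|\leq e^{-m\tau}$ for $m>0$. Write $y=\tau-t$ and let $t\geq\tau/2$. Then
$$
|S_{n,k}(z)|\leq C+ne^{n\max(-y,0)}.
$$
For $y\geq1/n$, we use (\ref{1.8}) when $n<m\leq\kappa n$ and the bound $e^{-m\tau}$ when $m>\kappa n$. This gives
$$
|S_{n,k}(z)-F^k(z)|\leq\sum_{m>n}|c_{k,-m}|e^{mt}\leq e^{-Tn+\kappa nt}+\frac{e^{-\kappa ny}}{1-e^{-y}}\leq3ne^{-\kappa ny}.
$$
For $0<y<1/n$, the same estimate with a larger constant follows from the previous one. So (\ref{3.1}) holds in the coordinate $\xi=z_0-z$ near any point $z_0$ with $\im z_0=\tau$. By Lemma \ref{L3.1}, $F$ extends with $|F|\leq1$ to a round neighborhood of each such point. These extensions agree on overlaps. By periodicity and compactness, $F$ extends to a wider strip, contrary to the definition of $\tau$.
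\end{proof}

\section{Some open questions}

Theorem \ref{Th1} determines $\psi_\Omega(s)$ up to a factor $e^{o(s)}$ when $0<\rho<\infty$. We do not know which subexponential factors can occur. They presumably depend on what stops the continuation of $\gamma_i$: a singularity, or the return of the image to $\pa\Omega$. Likewise, we do not know a geometric expression for the upper limit in (\ref{1.6}).

For non-orientable surfaces even the inequality $\psi_\Omega\geq0$ fails. Consider the flat M\"obius band obtained from $(\R/2\pi\Z)\times[-1,1]$ by identifying $(x,t)$ with $(x+\pi,-t)$. Its boundary has length $2\pi$. By separation of variables, its non-zero eigenvalues are $n\tanh n$ for even $n>0$ and $n\coth n$ for odd $n>0$, each counted twice. Thus
$$
\psi_\Omega(s)=2\sum_{n\geq1}n^s\big[(\tanh n)^{(-1)^ns}-1\big].
$$
For $n\geq\ln s$, the bracket equals $-2s(-1)^ne^{-2n}+O(s^2e^{-4n})$. The terms with $n<\ln s$ contribute $O((C\ln s)^s)$. Use the Lipschitz summation formula $\sum_{n\geq1}n^se^{-nz}=\Gamma(s+1)\sum_{k\in\Z}(z+2\pi ik)^{-s-1}$ with $z=2+i\pi$ and with $z=4$. As $s\to+\infty$, it gives
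$$
\psi_\Omega(s)=-8s\,\Gamma(s+1)\big[\re\,(2+i\pi)^{-s-1}+O(s\,4^{-s})\big].
$$
Since $|2+i\pi|<4$, this function changes sign infinitely often. It would be interesting to find a geometric formula for the upper limit of $(|\psi_\Omega(s)|/\Gamma(s+1))^{1/s}$ in the non-orientable case.

Finally, our proof of Theorem \ref{Th4} is not effective beyond the width $T/2$. A quantitative version could give a rate of convergence in (\ref{1.4}) and an explicit constant in (\ref{1.5}).

\begin{thebibliography}{99}

\bibitem{A} R. Arens, The closed maximal ideals of algebras of functions holomorphic on a Riemann surface. Rend. Circ. Mat. Palermo (2) {\bf 7} (1958), 245--260.

\bibitem{E} J. Edward, An inverse spectral result for the Neumann operator on planar domains. J. Funct. Anal. {\bf 111} (1993), 312--322.

\bibitem{F} O. Forster, {\it Lectures on Riemann Surfaces}. Springer, New York, 1981.

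\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. A. Sher, The Steklov spectrum of surfaces: asymptotics and invariants. Math. Proc. Cambridge Philos. Soc. {\bf 157} (2014), 379--389.

\bibitem{JW} Y. Jin and Z. Wang, The Steklov determinant and compactness of isospectral planar domains. arXiv:2608.22330.

\bibitem{J} A. Jollivet, Convexity properties of the difference over the real axis between the Steklov zeta functions of a smooth planar domain with $2\pi$ perimeter and of the unit disk. arXiv:2008.09476.

\bibitem{JS1} A. Jollivet and V. Sharafutdinov, An inequality for the zeta function of a planar domain. arXiv:1510.06548.

\bibitem{JS2} A. Jollivet and V. Sharafutdinov, An inequality for the Steklov spectral zeta function of a planar domain. J. Spectr. Theory {\bf 8} (2018), 271--296.

\bibitem{JS3} A. Jollivet and V. Sharafutdinov, Steklov zeta-invariants and a compactness theorem for isospectral families of planar domains. J. Funct. Anal. {\bf 275} (2018), 1712--1755.

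\bibitem{JS4} A. Jollivet and V. Sharafutdinov, An estimate for the Steklov zeta function of a planar domain derived from a first variation formula. arXiv:2004.01779.

\bibitem{MS} E. Malkovich and V. Sharafutdinov, Zeta-invariants of the Steklov spectrum for a planar domain. arXiv:1404.2117.

\bibitem{PST} I. Polterovich, D. A. Sher and J. A. Toth, Nodal length of Steklov eigenfunctions on real-analytic Riemannian surfaces. J. Reine Angew. Math. {\bf 754} (2019), 17--47.

\bibitem{RRS} L. Reid, L. G. Roberts and B. Singh, On weak subintegrality. J. Pure Appl. Algebra {\bf 114} (1996), 93--109.

\bibitem{Se} A. Seidenberg, Derivations and integral closure. Pacific J. Math. {\bf 16} (1966), 167--173.

\bibitem{Sw} R. G. Swan, On seminormality. J. Algebra {\bf 67} (1980), 210--229.

\bibitem{Tr} C. Traverso, Seminormality and Picard group. Ann. Scuola Norm. Sup. Pisa (3) {\bf 24} (1970), 585--595.

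\end{thebibliography}

\end{document}
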